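# Quantum fingerprints versus classical samples in communication complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 2016 Gavinsky showed that *entangled* simultaneous messages can exponentially outperform classical interaction on a partial function, and asked whether unentangled messages can do so too. For relations they can, and the first example uses only copies of the fingerprints $n^{-1/2}\sum_i x_i|i\rangle$ of uniformly random strings.

We show that such messages give no super-polynomial advantage in telling a correlated input distribution from a product one. Suppose that Alice sends $t$ fingerprints of a uniformly random string, Bob sends an *arbitrary* $q$-qubit state, and the referee performs an *arbitrary* joint measurement. Then every correlation that the referee detects is also detected by a classical one-way protocol that reveals $O(t^3q^3)$ random bits of the string. We also show that Gavinsky's function *Shape* requires $\Omega(\sqrt n)$ qubits in every unentangled simultaneous protocol. The general question remains open.

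## 1 Introduction

Simultaneous message passing without entanglement, denoted $\mathcal Q^{\parallel}$, is the weakest standard model of quantum communication. Two-way randomised communication, denoted $\mathcal R$, is the strongest standard classical one. Whether the former can exponentially outperform the latter on a *function* is among the last open comparisons between the basic models.

The relevant history is as follows.

- Bar-Yossef, Jayram and Kerenidis [BJK04] separated quantum from classical one-way communication via a *relation*. A *partial function* followed in [GKKRW08].
- Klartag and Regev [KR11] gave a *partial function* that is easy for quantum one-way communication and hard for $\mathcal R$.
- Gavinsky [G16] gave a *partial function*, Shape, that is easy for *entangled* simultaneous messages and hard for $\mathcal R$. He asked whether $\mathcal Q^{\parallel}$ suffices, for Shape or for any other partial function.
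- In [G20] he separated $\mathcal Q^{\parallel}$ from $\mathcal R$ via a *relation*, with both players sending fingerprints of their inputs. Göös, Gur, Jain and Li [GGJL25] obtained an efficiently verifiable relation.
- In 2026 Gavinsky [G26a] gave an exponential separation via a *total function*, using two sequential quantum messages. He also gave a total function with a quadratic advantage of quantum simultaneous messages over classical *one-way* communication [G26b].

This history suggests a plan for separating $\mathcal Q^{\parallel}$ from $\mathcal R$ via a function. Keep the messages that solve a hard relation, plant a correlation between the inputs, and prove that classical players cannot tell the planted distribution from a product one. The lower bounds of [GKKRW08, KR11, G16] all compare planted inputs with independent ones.

In this work we show that the plan *cannot succeed* with fingerprint messages, whatever the planted correlation and whatever the referee's measurement. It is enough that *one* player sends fingerprints of a nearly uniform string. The reason is structural. To each input of Bob one can attach a list of quasi-polynomially many strings, and the referee notices nothing unless Alice's string is correlated with a member of that list (Theorem 1 and Lemma 3). Classical sampling detects such a correlation.

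The closest earlier simulations restrict either the referee or the second message. Gavinsky, Kempe and de Wolf [GKW06] treat repeated swap tests. Gavinsky, Regev and de Wolf [GRW08] assume that one message is classical. Hasegawa, Kundu, Le Gall, Nishimura and Wang [HKLNW25] study referees that make local measurements. Here the referee and the second message are unrestricted.

Our second result holds for arbitrary messages: the complexity of Shape without entanglement is $\Omega(\sqrt n)$, even with shared randomness (Theorem 2). This answers two questions from [G16], and with shared randomness the bound is tight up to a factor of $O(\sqrt{\log n})$. Arunachalam and Girish [AG23] previously separated entangled from unentangled simultaneous messages using a different partial function.

These results fall short of deciding whether $\mathcal Q^{\parallel}$ can exponentially outperform $\mathcal R$ on a function. Our simulation needs one player to send fingerprints of a string of nearly full entropy, and it needs one of the two input distributions to be a product.

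## 2 Preliminaries

Logarithms and entropies are natural. We write $U$ for the uniform distribution on $\{\pm1\}^n$. The *overlap* of two strings is
$$s(x,x')=\frac1n\sum_i x_ix'_i .$$

For a scalar- or matrix-valued function $f$ on the cube, let $x_S=\prod_{i\in S}x_i$ and $\hat f(S)=\mathbf E_{x\sim U}[f(x)x_S]$. For scalar $f$, let $T_\rho f=\sum_S\rho^{|S|}\hat f(S)x_S$ and $\|f\|_r=(\mathbf E_U|f|^r)^{1/r}$.

We write $\|\cdot\|_{\rm tr}$ for the trace norm, $S(\cdot)$ for von Neumann entropy and $D(\cdot\|\cdot)$ for quantum relative entropy. We use strong subadditivity, data processing and the following facts.

**Fact 1.** Let $\varrho,\omega$ be states and let $0\le M\le I$. Pinsker's inequality gives
$$|\operatorname{tr}M(\varrho-\omega)|\le\sqrt{D(\varrho\|\omega)/2}.$$
If $\omega$ is invertible, monotonicity of the sandwiched Rényi divergence in its order [MDSFT13] gives
$$D(\varrho\|\omega)\le\ln\operatorname{tr}\big(\omega^{-1/2}\varrho\,\omega^{-1/2}\varrho\big).$$

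**Fact 2** (hypercontractivity [B70]). For $L\ge2$ and $g:\{\pm1\}^n\to\mathbb R$,
$$\|T_{1/\sqrt{L-1}}\,g\|_L\le\|g\|_2 .$$

**Fact 3** (matrix hypercontractivity [BRW08]). If $f$ maps a Boolean cube to $q$-qubit states and $\delta\in[0,1]$, then
$$\sum_S\delta^{|S|}\|\hat f(S)\|_{\rm tr}^2\le2^{2\delta q}.$$
For $q\ge1$, taking $\delta=1/q$ gives $\sum_{|S|=2}\|\hat f(S)\|_{\rm tr}^2\le4q^2$.

**Fact 4** (Hoeffding [H63]). Consider the mean of $m$ signs that are either independent or sampled without replacement from a fixed string. It deviates from its expectation by at least $a$ in a given direction with probability at most $e^{-ma^2/2}$.

The next claim is the usual monogamy argument (cf. [KW04, BCY11]), stated relative to an arbitrary reference state.

**Claim 1.** Let $Y$ be a random variable. For every $y$, let $\omega_y$ be a state on a register $A$ and $\sigma_y$ a state on a $q$-qubit register $B$. For every invertible state $\omega$ on $A$ and every integer $L\ge1$,
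$$D\big(\mathbf E[\omega_Y\otimes\sigma_Y]\,\big\|\,\omega\otimes\mathbf E[\sigma_Y]\big)\le\frac{q+D\big(\mathbf E[\omega_Y^{\otimes L}]\,\big\|\,\omega^{\otimes L}\big)}{L}.$$

*Proof.* Consider the state $\mathbf E[\omega_Y^{\otimes L}\otimes\sigma_Y]$ on $A_1\cdots A_LB$. Put $e=-\operatorname{tr}(\mathbf E[\omega_Y]\ln\omega)$, so that the left-hand side of the claim equals $e-S(A_1|B)$.

Strong subadditivity and symmetry give $S(A_1\cdots A_L|B)\le L\,S(A_1|B)$. Hence
$$L\big(e-S(A_1|B)\big)\le\big(Le-S(A_1\cdots A_L)\big)+I(A_1\cdots A_L:B).$$
The first term on the right is $D(\mathbf E[\omega_Y^{\otimes L}]\|\omega^{\otimes L})$. By data processing, the second is at most $I(Y:B)\le q$. ∎

## 3 Communication complexity

In $\mathcal Q^{\parallel}$, Alice and Bob each send a quantum state to a referee, who has no input and measures the two states jointly. The model $\mathcal Q^{\parallel,pub}$ also allows shared randomness. Classical protocols may always use shared randomness. All input sets are finite.

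**Definition 1** (fingerprint protocol). In a *$(t,q)$-fingerprint protocol*, Alice holds $x\in\{\pm1\}^n$ and sends $t$ copies of
$$|\phi_x\rangle=\frac1{\sqrt n}\sum_{i=1}^n x_i|i\rangle .$$
Bob holds $y$ and sends an arbitrary $q$-qubit state $\sigma_y$. The referee applies an arbitrary two-outcome measurement.

Let $p(x,y)$ be the acceptance probability, and let $\bar p(y)=\mathbf E_{x\sim U}\,p(x,y)$. A pair $(x,y)$ is *$\varepsilon$-deviating* if $|p(x,y)-\bar p(y)|\ge\varepsilon$.

The definition covers every message that Alice can prepare from the $t$ copies, since the referee can carry out the preparation.

**Theorem 1.** *There is an absolute constant $C$ with the following property. Let $t,q\ge1$ and $\varepsilon,\zeta\in(0,1/4]$, and suppose that*
$$n\ \ge\ m:=\Big\lceil C\,t^3\big(q+\ln(1/\zeta)\big)^3/\varepsilon^{10}\Big\rceil .$$
*For every $(t,q)$-fingerprint protocol there are a set $\mathcal T\subseteq\{\pm1\}^n$ with $U(\mathcal T)\ge1-\zeta$ and a classical one-way test, in which Alice reveals $m$ randomly chosen bits of $x$, such that:*

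1. *for every $y$, the test flags a uniformly random $x$ with probability at most $\zeta$;*
2. *for every $x\in\mathcal T$ and every $y$ such that $(x,y)$ is $\varepsilon$-deviating, the test flags with probability at least $1-2\zeta$.*

The set $\mathcal T$ does not depend on $y$. The theorem therefore applies however strongly Bob's input depends on Alice's.

**Corollary 1.** *Let Alice's input determine a string $X\in\{\pm1\}^n$ and an arbitrary $c$-bit string $W$. Consider a $\mathcal Q^{\parallel}$-protocol in which her message is prepared from $W$ and $t$ copies of $|\phi_X\rangle$, while Bob sends $q$ qubits.*

*Let $\mu_1$ be any input distribution and $\mu_0$ any product distribution. Assume that $\Pr[X=x]\le2^{\Delta-n}$ for all $x$ under both. Let $p_j$ be the acceptance probability under $\mu_j$.*

*For every $\delta\in(0,1)$ there is a classical one-way protocol of cost*
$$O\Big(t^3\big(q+c+\Delta+\ln(1/\delta)\big)^3/\delta^{10}\Big)$$
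*that accepts with probability at least $p_1-\delta$ under $\mu_1$ and at most $p_0+\delta$ under $\mu_0$.*

The corollary extends to $\mathcal Q^{\parallel,pub}$ by conditioning on the shared randomness, provided the entropy assumption holds for each of its values.

It also constrains problems with two planted distributions that have the same marginals. A referee who distinguishes them with advantage $a$ distinguishes one of them from the product of the marginals with advantage at least $a/2$. Classical players can then do nearly as well on that comparison.

### 3.1 Intuition behind the simulation

Some exceptional set is unavoidable, since the referee alone can test whether $|\phi_x\rangle$ lies in a fixed subspace. The dependence on $q$ is also unavoidable. If Bob could send his whole input, a few fingerprints would solve the problem of [GKKRW08], which is hard for classical one-way protocols.

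Fix a joint distribution of the inputs, and let $X,X'$ be independent samples of Alice's string *given* Bob's input. There are two possibilities.

In the first, $X$ and $X'$ have noticeable overlap with probability at least $e^{-\mathrm{poly}(t,q)}$. Then Bob can draw $e^{\mathrm{poly}(t,q)}$ samples, one of which is correlated with Alice's string. A polynomial number of her bits lets him test all the samples at once, because sampling errors decay exponentially.

In the second, even such rare overlaps are absent. We then imagine $L\gg q$ copies of Alice, independent given Bob's input. Bob's $q$ qubits can be correlated with all their messages only if those messages are correlated with one another. Hypercontractivity bounds this mutual correlation by an exponential moment of $s(X,X')$, which is small in the present case. So the referee sees nothing.

## 4 Replacing fingerprints by classical samples

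We prove Theorem 1 with the following parameters:
$$K=2t,\qquad \xi=\zeta^2,\qquad b=\ln\frac8\xi,\qquad \gamma=\frac{\varepsilon^2}4,\qquad L=\Big\lceil\frac{8(q+b)}{\varepsilon^2}\Big\rceil,\qquad \lambda=4KL,$$
$$\eta=\frac{\gamma}{2\lambda},\qquad \tau=\frac{\gamma\,\xi\,e^{-\lambda}}{16},\qquad N=\Big\lceil\frac{\ln(2/\xi)}{\tau}\Big\rceil .$$
We have $\lambda=O\big(t(q+\ln(1/\zeta))/\varepsilon^2\big)$, $\ln(N/\zeta)=O(\lambda)$ and $1/\eta=O(\lambda/\varepsilon^2)$. So, for $C$ large enough,
$$n\ge m\ge\max\Big\{\lambda,\ \frac{8\ln(N/\zeta)}{\eta^2}\Big\}.\tag{1}$$

A *list system* $\Lambda$ assigns to each $y$ a list $\Lambda_y$ of $N$ strings. It *covers* $(x,y)$ if $s(x,z)>\eta$ for some $z\in\Lambda_y$. From now on, "deviating" means $\varepsilon$-deviating.

### Proof outline

- In Step 1 we state that the referee sees nothing when conditionally independent strings rarely overlap.
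- In Step 2 we deduce that every suitable measure on deviating pairs is almost covered by a list system.
- In Step 3 we make the lists independent of the measure.
- In Step 4 we test the lists by sampling.

### Step 1

**Lemma 1.** *Let $(X,Y)$ be a random input pair, and let $X'$ be an independent copy of $X$ conditioned on $Y$. Suppose that*

- *(a) $\Pr[X=x]\le e^b\,2^{-n}$ for every $x$;*
- *(b) $\mathbf E\big[e^{\lambda s(X,X')}\,\big|\,Y=y\big]\le e^\gamma$ for every $y$ in the support of $Y$.*

*Then $\big|\mathbf E[p(X,Y)-\bar p(Y)]\big|<\varepsilon$.*

The proof is in Section 5.

### Step 2

**Lemma 2.** *Let $\nu$ be a non-negative measure on deviating pairs with $\sum_y\nu(x,y)\le2^{-n}$ for every $x$. Then some list system leaves $\nu$-mass at most $\xi$ uncovered.*

*Proof.* The total mass of $\nu$ is at most 1. For each $y$ of positive mass, let $\nu_y$ be the conditional probability distribution of $x$ given $y$. Call a pair $(x,y)$ *lonely* if
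$$\nu_y\{x':s(x,x')>\eta\}<\tau .$$
We first show that the lonely pairs have mass at most $\xi/2$.

Suppose not. Then there is a set $G_0$ of lonely pairs, of mass greater than $\xi/4$, on which $p(x,y)-\bar p(y)$ has a constant sign. Remove from $G_0$ all pairs whose $y$ satisfies
$$\nu_y\{x:(x,y)\in G_0\}<\xi/8 .$$
This removes mass at most $\xi/8$, so the remaining set $G$ has mass greater than $\xi/8$.

Let $(X,Y)$ be distributed as $\nu$ restricted to $G$ and normalised. Condition (a) of Lemma 1 holds because $e^b=8/\xi$.

For every $y$ in the support of $Y$, the conditional distribution of $X$ is pointwise at most $(8/\xi)\nu_y$. Since all pairs in $G$ are lonely,
$$\Pr[s(X,X')>\eta\mid Y=y]\le8\tau/\xi .$$
As $s\le1$ always,
$$\mathbf E\big[e^{\lambda s(X,X')}\,\big|\,Y=y\big]\le e^{\lambda\eta}+\frac{8\tau}{\xi}e^\lambda=e^{\gamma/2}+\frac\gamma2\le e^\gamma .$$
So condition (b) holds too. But every pair in $G$ deviates by at least $\varepsilon$ in the same direction, which contradicts Lemma 1.

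Now form $\Lambda_y$ from $N$ independent samples of $\nu_y$, choosing it arbitrarily when $y$ has zero mass. A pair that is not lonely stays uncovered with probability at most $(1-\tau)^N\le\xi/2$. The expected uncovered mass is therefore at most $\xi$, and some choice of lists achieves this. ∎

### Step 3

**Lemma 3.** *There are a random list system $\Lambda$ and a set $\mathcal T$ with $U(\mathcal T)\ge1-\zeta$ such that every deviating pair $(x,y)$ with $x\in\mathcal T$ is covered with probability at least $1-\zeta$.*

*Proof.* Let $\mathcal D$ be the set of strings that occur in some deviating pair. Consider the following finite zero-sum game. One player chooses a list system. The other chooses, for every $x\in\mathcal D$, an input $y(x)$ such that $(x,y(x))$ is deviating. The first player's loss is
$$\Pr_{x\sim U}\big[x\in\mathcal D\text{ and }(x,y(x))\text{ is uncovered}\big].$$

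A mixed strategy of the second player induces a measure as in Lemma 2, so it has a response of loss at most $\xi$. By the minimax theorem, some random $\Lambda$ has expected loss at most $\xi$ against every choice of $y(\cdot)$.

For $x\in\mathcal D$, let $e(x)$ be the maximum of $\Pr_\Lambda[(x,y)\text{ is uncovered}]$ over all $y$ for which $(x,y)$ is deviating. Put $e(x)=0$ outside $\mathcal D$. Choosing each $y(x)$ to attain this maximum gives $\mathbf E_U\,e(x)\le\xi=\zeta^2$. By Markov's inequality, $\mathcal T=\{x:e(x)\le\zeta\}$ has the required measure. ∎

### Step 4

*Proof of Theorem 1.* The players publicly choose a uniformly random set $I$ of $m$ coordinates, and Alice sends $(x_i)_{i\in I}$. Bob samples $\Lambda$ as in Lemma 3. He flags if some $z\in\Lambda_y$ satisfies
$$\frac1m\sum_{i\in I}x_iz_i\ge\frac\eta2 .$$

Suppose that $x$ is uniform. For each fixed $z$ and $I$, the summands are independent uniform signs. By Fact 4, the union bound and (1), the test flags with probability at most $Ne^{-m\eta^2/8}\le\zeta$.

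Suppose now that $x\in\mathcal T$ and that $(x,y)$ is deviating. With probability at least $1-\zeta$, the list contains a string $z$ with $s(x,z)>\eta$. By Fact 4, that string fails the test with probability at most $e^{-m\eta^2/8}\le\zeta$. ∎

*Proof of Corollary 1.* Put $\varepsilon=\delta/4$ and $\zeta=2^{-c-\Delta}\delta/8$. Each value $w$ of $W$ defines a fingerprint protocol, with functions $p_w$ and $\bar p_w$. If $n<m$, Alice sends $X$ and $W$, and Bob accepts with probability exactly $p_W(X,Y)$. Otherwise Theorem 1 gives a set $\mathcal T_w$ and a test for each $w$.

Alice sends $W$ and runs the corresponding test. Bob accepts if the test flags, and otherwise accepts with probability $\bar p_W(Y)$.

Let $\mathcal E$ be the event that $X\notin\bigcap_w\mathcal T_w$. Under either distribution,
$$\Pr[\mathcal E]\le2^{c+\Delta}\zeta=\delta/8 .$$
On any input outside $\mathcal E$, Bob accepts with probability at least $p_W(X,Y)-\varepsilon-2\zeta$, whether or not the pair deviates. This proves the bound under $\mu_1$.

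Under $\mu_0$, the variables $X$ and $Y$ are independent. Part 1 of Theorem 1 and a union bound over $w$ show that the test flags with probability at most $2^{c+\Delta}\zeta=\delta/8$. By part 2, a deviating pair outside $\mathcal E$ then occurs with probability at most $(\delta/8)/(1-2\zeta)\le\delta/4$. Hence
$$\mathbf E\,\bar p_W(Y)\le p_0+\varepsilon+\delta/8+\delta/4 .$$
Adding the probability of a flag gives acceptance probability at most $p_0+3\delta/4$. ∎

## 5 Fingerprints that rarely overlap

It remains to prove Lemma 1.

### Proof outline

- In Step 1 we replace Alice's message by a product state with one qubit per coordinate.
- In Step 2 we eliminate Bob's message, using $L$ copies of Alice.
- In Step 3 we bound the resulting classical moment by hypercontractivity.

### Step 1

We use a qubit version of the coherent-state encoding of fingerprints (cf. [AL14]). Put $h=(1-e^{-2K/n})/2$, so that $0<h\le K/n$, and define
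$$|\psi_x\rangle=\bigotimes_{i=1}^n\Big(\sqrt{1-h}\,|0\rangle+x_i\sqrt h\,|1\rangle\Big),\qquad \Psi_x=|\psi_x\rangle\langle\psi_x| .$$
Their average is the invertible state
$$\omega:=\mathbf E_{x\sim U}\Psi_x=\operatorname{diag}(1-h,\,h)^{\otimes n}.$$

Two strings differ in $n(1-s(x,x'))/2$ positions. Therefore
$$\langle\psi_x|\psi_{x'}\rangle=e^{-K(1-s(x,x'))}=\sum_{k\ge0}\frac{e^{-K}K^k}{k!}\,\langle\phi_x|\phi_{x'}\rangle^k .$$
Families of vectors with equal Gram matrices are related by an isometry. So a single isometry maps every $|\psi_x\rangle$ to
$$\bigoplus_{k\ge0}\sqrt{\frac{e^{-K}K^k}{k!}}\ |\phi_x\rangle^{\otimes k}.$$

Measuring $k$ yields at least $t$ fingerprints with a probability $\pi$ that does not depend on $x$. Since $k$ is Poisson with mean $2t$, Cantelli's inequality gives
$$1-\pi\le\frac{2t}{2t+(t+1)^2}\le\frac13 .$$
Run the original referee on $t$ of the copies if $k\ge t$, and reject otherwise. This defines an operator $0\le M\le I$ such that
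$$\operatorname{tr}M(\Psi_x\otimes\sigma_y)=\pi\,p(x,y),\qquad \operatorname{tr}M(\omega\otimes\sigma_y)=\pi\,\bar p(y).$$
By Fact 1,
$$\big|\mathbf E[p(X,Y)-\bar p(Y)]\big|\le\frac32\sqrt{\frac{D_0}{2}},\qquad D_0:=D\big(\mathbf E[\Psi_X\otimes\sigma_Y]\,\big\|\,\omega\otimes\mathbf E[\sigma_Y]\big).\tag{2}$$

### Step 2

Let $\omega_y=\mathbf E[\Psi_X\mid Y=y]$, and let $(\tilde X,\tilde Y)$ be an independent copy of the pair $(X,Y)$. Claim 1 and Fact 1 give
$$D_0\le\frac{q+\ln Z}{L},\qquad Z:=\mathbf E_{Y,\tilde Y}\Big[\Big(\operatorname{tr}\,\omega^{-1/2}\omega_Y\,\omega^{-1/2}\omega_{\tilde Y}\Big)^L\Big].\tag{3}$$

The trace has a classical meaning. With $\theta=2\sqrt{h(1-h)}$,
$$\operatorname{tr}\,\omega^{-1/2}\Psi_x\,\omega^{-1/2}\Psi_{\tilde x}=\prod_i\big(\sqrt{1-h}+\sqrt h\,x_i\tilde x_i\big)^2=\prod_i(1+\theta x_i\tilde x_i).$$
This is the kernel of the noise operator $T_\theta$. Let $f_y(x)=2^n\Pr[X=x\mid Y=y]$. Averaging over the two conditional distributions,
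$$\operatorname{tr}\,\omega^{-1/2}\omega_y\,\omega^{-1/2}\omega_{\tilde y}=\mathbf E\big[T_\theta f_y(\tilde X)\,\big|\,\tilde Y=\tilde y\big].$$

The function $T_\theta f_y$ is non-negative. Jensen's inequality and assumption (a) now give
$$Z\le\mathbf E_Y\,\mathbf E_{\tilde X}\big[(T_\theta f_Y(\tilde X))^L\big]\le e^b\,\mathbf E_Y\|T_\theta f_Y\|_L^L .\tag{4}$$

### Step 3

We have $\theta^2(L-1)\le4KL/n=\lambda/n$, and $\lambda/n\le1$ by (1). Apply Fact 2 to $g=T_{\theta\sqrt{L-1}}f_y$. For every $y$ in the support of $Y$,
$$
\begin{aligned}
\|T_\theta f_y\|_L^2&\le\sum_S(\lambda/n)^{|S|}\hat f_y(S)^2\\
&=\mathbf E\Big[\prod_i\Big(1+\frac\lambda nX_iX'_i\Big)\,\Big|\,Y=y\Big]\\
&\le\mathbf E\big[e^{\lambda s(X,X')}\,\big|\,Y=y\big]\ \le\ e^\gamma .
\end{aligned}
$$
The second inequality uses $0\le1+z\le e^z$ for $|z|\le1$. The last one is assumption (b).

By (4), $\ln Z\le b+L\gamma/2$. By (3),
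$$D_0\le\frac{q+b}{L}+\frac\gamma2\le\frac{\varepsilon^2}4 .$$
Finally, (2) bounds the deviation by $\tfrac32\,\varepsilon/\sqrt8<\varepsilon$. Lemma 1 follows. ∎

## 6 Solving Shape without entanglement

We recall Shape in sign notation. Alice holds $x=(x_1,x_2)$ and Bob holds $y=(y_1,y_2)$, where each of the four strings lies in $\{\pm1\}^{\mathbb Z_n}$. For $i,u\in\mathbb Z_n$, let
$$a^i_u(x)=x_1(u-i)\,x_2(u),\qquad d_i(x,y)=\big|\{u:a^i_u(x)\ne a^i_u(y)\}\big| .$$
The value of Shape is 1 if $d_i\le2n/5$ for some $i$. It is 0 if $7n/15\le d_i\le8n/15$ for all $i$, and it is undefined otherwise.

**Theorem 2.** *Suppose that a $\mathcal Q^{\parallel,pub}$-protocol solves Shape with error at most $1/3$, using messages of $q_A,q_B\ge1$ qubits. Then $q_Aq_B\ge(1/12-o(1))\,n$.*

The messages here are arbitrary. By [G16], Shape has a classical simultaneous protocol of cost $O(\sqrt{n\log n})$ with shared randomness, and an entangled one of cost $O(\log^2n)$.

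We use the input distributions of [G16]. We also borrow its idea of enlarging the conditioning to a random set of coordinates that does not depend on the shift.

*Proof.* Fix the shared randomness. Let $\alpha_x$ and $\beta_y$ be the messages, $M$ the accepting operator, and $p(x,y)=\operatorname{tr}M(\alpha_x\otimes\beta_y)$. For uniform independent $x,y$, define
$$P_i(\rho)=\mathbf E\Big[p(x,y)\prod_u\big(1+\rho\,a^i_u(x)\,a^i_u(y)\big)\Big].$$

Thus $P_i(0)$ is the acceptance probability on uniform inputs, where Shape equals 0 with probability $1-o(1)$. Likewise, $P_i(1/4)$ is the acceptance probability when each coordinate contributes to $d_i$ independently with probability $3/8$. There Shape equals 1 with probability $1-o(1)$. Both estimates follow from Fact 4 and, in the first case, a union bound over $i$.

Averaged over the shared randomness and a uniform $i$, the difference $P_i(1/4)-P_i(0)$ is therefore at least $1/3-o(1)$. It suffices to prove that, for all $\rho\in[0,1/4]$,
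$$\mathbf E_i\,|P_i'(\rho)|\le16\,q_Aq_B/n .\tag{5}$$

**Differentiating.** Fix $i$ and write $a_u$ for $a^i_u$. Let $T\subseteq\mathbb Z_n\setminus\{u\}$ contain each element independently with probability $\rho$. Then
$$\prod_{v\ne u}\big(1+\rho\,a_v(x)a_v(y)\big)=\mathbf E_T\Big[2^{|T|}\,\mathbf 1\big[a_v(x)=a_v(y)\text{ for all }v\in T\big]\Big].$$
For $w\in\{\pm1\}^T$, put
$$A_{u,T,w}=\mathbf E\big[a_u(x)\,\alpha_x\,\big|\,(a_v(x))_{v\in T}=w\big],$$
and define $B_{u,T,w}$ in the same way from $\beta_y$.

The strings $(a_v(x))_v$ and $(a_v(y))_v$ are uniform and independent. So, with $w$ uniform,
$$P_i'(\rho)=\sum_u\mathbf E_{T,w}\operatorname{tr}M(A_{u,T,w}\otimes B_{u,T,w}).$$
By the Cauchy–Schwarz inequality,
$$|P_i'(\rho)|\le\sum_u\sqrt{\mathbf E\|A_{u,T,w}\|_{\rm tr}^2\cdot\mathbf E\|B_{u,T,w}\|_{\rm tr}^2}\ .\tag{6}$$

**Removing the shift from the conditioning.** Let $R$ be a uniformly random subset of the $2n$ positions of $x$, and let $x|_R$ be the restriction of $x$ to $R$. Define
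$$W_A(j,u)=\mathbf E\Big[\big\|\mathbf E[x_1(j)x_2(u)\,\alpha_x\mid R,\,x|_R]\big\|_{\rm tr}^2\ \Big|\ (1,j),(2,u)\notin R\Big].$$

Take $j=u-i$ and condition on $(1,j),(2,u)\notin R$. For each $v\ne u$, both positions $(1,v-i)$ and $(2,v)$ lie in $R$ with probability $1/4$. These events are independent for different $v$.

Since $\rho\le1/4$, we can generate $T$ by keeping each such $v$ with probability $4\rho$. The values $(a_v(x))_{v\in T}$ are then determined by $x|_R$, and Jensen's inequality gives
$$\mathbf E\|A_{u,T,w}\|_{\rm tr}^2\le W_A(u-i,u).\tag{7}$$

For fixed $R$ and $x|_R$, the inner expectations in the definition of $W_A$ are distinct level-two Fourier coefficients of the restriction of $x\mapsto\alpha_x$. The conditioning event in that definition has probability $1/4$. Fact 3 therefore gives
$$\sum_{j,u}W_A(j,u)\le16q_A^2 .$$
The same bounds hold for Bob's quantities $W_B$.

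As $i$ and $u$ vary, $(u-i,u)$ runs over all pairs exactly once. By (6), (7) and the Cauchy–Schwarz inequality,
$$\mathbf E_i|P_i'(\rho)|\le\frac1n\sum_{j,u}\sqrt{W_A(j,u)\,W_B(j,u)}\le\frac{16q_Aq_B}{n}.$$
This is (5). Integrating over $[0,1/4]$ gives $4q_Aq_B/n\ge1/3-o(1)$. ∎

## 7 Discussion

Fingerprints of uniformly random strings let a referee solve a relation that is hard for classical interaction [G20]. We have shown that, in testing correlation against independence, they can be replaced by polynomially many classical samples. This holds even when the second player and the referee are unrestricted. We have also shown that entanglement is necessary for solving Shape efficiently with simultaneous messages.

A function that separates $\mathcal Q^{\parallel}$ from $\mathcal R$ may still exist. By Corollary 1, its construction would need either other messages on both sides, or hard distributions that avoid our entropy and product assumptions. This leaves the following questions.

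- Does Corollary 1 hold when both distributions are correlated? Our test detects a deviation, but does not determine its value.
- Does it hold for arbitrary messages? Claim 1 is general, but Section 5 uses the product structure of $\omega$ and hypercontractivity on the cube.
- Is $\mathcal R(f)$ polynomially bounded in $\mathcal Q^{\parallel}(f)$ for every partial function $f$?
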